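\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eu}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}

\title{Separation dimension of bounded degree hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{separation dimension} of a hypergraph is the least number of vertex orderings such that, of any two disjoint edges, one lies entirely before the other in some ordering. It equals the boxicity of the line graph. Alon, Basavaraju, Chandran, Mathew and Rajendraprasad conjectured, and Scott and Wood proved, that for graphs it is at most linear in the maximum degree. We prove the linear bound for hypergraphs, with the optimal dependence on the rank: every hypergraph of rank $r$ and maximum degree $d$ has separation dimension $O(r^2d)$, and $r^2$ cannot be replaced by a function of smaller order. We also show that, for an absolute constant $\gamma>0$ and all $2\le d\le\eu^{\gamma r}$, almost all $d$-regular $r$-uniform hypergraphs have separation dimension $\Theta(rd\ln(rd))$, which is the largest order possible. In particular, for every large fixed $r$, almost all $r$-regular graphs have boxicity $\Theta(r\ln r)$.
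\end{abstract}

\section{Introduction}

For a permutation $\sigma$ of a finite set and disjoint subsets $X$ and $Y$, write $X\prec_\sigma Y$ if $\sigma$ places all of $X$ before all of $Y$. If this holds, or holds with $X$ and $Y$ interchanged, then $\sigma$ \emph{separates} the two sets. The \emph{rank} of a hypergraph is the size of its largest edge, and the \emph{degree} of a vertex is the number of edges containing it. Hypergraphs are finite and edges are nonempty.

The question of how few permutations can realise a prescribed list of separations goes back to Dushnik \cite{Dushnik} and underlies the dimension theory of posets. The following instance was introduced by Basavaraju, Chandran, Golumbic, Mathew and Rajendraprasad \cite{BCGMR}.

\begin{definition}
The \emph{separation dimension} $\pi(H)$ of a hypergraph $H$ is the minimum size of a family of permutations of $V(H)$ in which every two disjoint edges are separated by some member. For $r,d\ge2$, let $f(r,d)$ be the maximum of $\pi(H)$ over hypergraphs of rank at most $r$ and maximum degree at most $d$.
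\end{definition}

The \emph{boxicity} of a graph is the least dimension in which it is an intersection graph of axis-parallel boxes. By \cite{BCGMR}, $\pi(H)$ is the boxicity of the line graph of $H$. The function $f$ therefore contains two well-studied problems as boundary cases, and their answers are quite different.

The case $r=2$ concerns graphs of bounded degree. Chandran, Mathew and Sivadasan \cite{CMS} proved that $f(2,d)=O(d\log\log d)$. Alon, Basavaraju, Chandran, Mathew and Rajendraprasad \cite{ABCMR} obtained $\lceil d/2\rceil\le f(2,d)\le 2^{9\log^\star d}d$ and conjectured linear growth. Scott and Wood \cite{SWsep} confirmed this with the bound $20d$.

The case $d=2$ asks for the maximum boxicity of a graph of maximum degree $r$. Up to constants, this is the problem of F\"uredi and Kahn \cite{FK} on the dimension of posets of bounded degree; see \cite{ABC}. Here the growth is superlinear. The random posets of Erd\H{o}s, Kierstead and Trotter \cite{EKT} give $f(r,2)=\Omega(r\ln r)$. Following an improvement of the upper bound by Scott and Wood \cite{SWbox}, a matching upper bound was recently proved by Groenland, Montgomery, Nenadov and Sauermann \cite{GMNS}.

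The general function was considered in \cite{BCMR,BCGMR}, where the boxicity bounds of the time gave $f(r,d)=O(rd\ln^2(rd))$. By \cite{GMNS} this becomes $O(rd\ln(rd))$. That leaves open whether the factor $\ln d$, which is absent for graphs, is needed in higher rank. We show that it is needed for degrees up to an exponential in the rank, but that the logarithm can always be capped at $r$. More precisely, there are absolute constants $C,\gamma>0$ such that
\begin{align}
f(r,d)&\le C\,rd\,\min\{r,\ln(rd)\} &&\text{for all } r,d\ge2,\label{upper}\\
f(r,d)&\ge \gamma\,rd\ln(rd) &&\text{for } 2\le d\le\eu^{\gamma r}.\label{lower}
\end{align}
These bounds determine the order of $f(r,d)$ throughout the second range. They also determine the order of the best constant in a linear bound:
\[
\sup_{d\ge2}\frac{f(r,d)}{d}=\Theta(r^2).
\]
For individual degrees $d>\eu^{\gamma r}$ we do not determine the dependence on $r$.

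The lower bound holds for almost all regular uniform hypergraphs. Taking $d=2$ determines the order of the boxicity of a random regular graph of fixed degree $r$. Adiga, Chandran and Sivadasan \cite{ACS} proved the lower bound $\Omega(r/\ln r)$ for these graphs, and counting representations, as in \cite{EL}, gives $\Omega(r)$. The correct order is $r\ln r$.

As in \cite{FK,ABCMR,SWsep}, our upper bound uses the Local Lemma to colour the vertices and then permutes the colour classes. For graphs, two edges sharing two colours lie in the union of two classes, so one can recurse. This fails in higher rank. Instead we construct the colouring together with permutations that separate all disjoint edges sharing a colour.

For the lower bound we look only at short initial segments of the permutations, an idea from \cite{EKT}. These segments give each edge a test, and we need two edges each of which passes the test of the other. The main difficulty is that the two requirements may be correlated. We decouple them by grouping edges with the same test and showing that a typical group contains edges passing a typical test.

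\section{Upper bound}

We use two known results. The first combines Theorem 1 of \cite{GMNS} with the comparison between boxicity and poset dimension in \cite{SWbox}.

\begin{theorem}[\cite{GMNS,SWbox}]\label{thmBox}
For $D\ge5$, every graph of maximum degree less than $D$ has boxicity at most $50D\ln D$.
\end{theorem}

\begin{lemma}[Local Lemma \cite{ErdosLovasz}]\label{LLL}
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D\ge1$ of the others. If $4pD\le1$, then with positive probability none of them occurs.
\end{lemma}

Let $H=(V,E)$ have rank at most $r$ and maximum degree at most $d$. Edges with no colour in common are cheap to separate.

\begin{lemma}\label{lemColours}
Given a colouring of $V$ with $N$ colours, at most $2r4^r\ln N+1$ permutations suffice to separate all pairs of edges whose colour sets are disjoint.
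\end{lemma}

\begin{proof}
Choose a uniformly random set of colours and list the vertices with these colours first. Given two disjoint colour sets of size at most $r$, the chosen set contains the first and avoids the second with probability at least $4^{-r}$. There are at most $N^{2r}$ such pairs. A union bound therefore applies as soon as we take more than $2r4^r\ln N$ independent choices.
\end{proof}

A \emph{flag} is a pair $(e,u)$ with $u\in e\in E$, and $u$ is its \emph{centre}. Given a set $\Phi$ of flags, put
\[
\Gamma(e)=\{v:\ (g,v)\in\Phi\text{ for some edge $g$ that meets $e$}\}.
\]
A flag $(e,u)\in\Phi$ is \emph{clean} under a function $h:V\to[K]$ if $h(v)\ne h(u)$ for all $v\in\Gamma(e)\setminus\{u\}$. The next lemma uses the familiar device of listing blocks in two opposite orders.

\begin{lemma}\label{lemClean}
Given $\Phi$ and $h:V\to[K]$, there are $2K$ permutations with the following property. If $e,g$ are disjoint, $(e,u),(g,v)\in\Phi$, $h(u)=h(v)$, and $(e,u)$ is clean, then one of them separates $e$ and $g$.
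\end{lemma}

\begin{proof}
Fix $i\in[K]$. For $u\in h^{-1}(i)$, let $B_u$ be the union of the edges of the clean flags centred at $u$. If $(g,v)\in\Phi$ and $h(v)=i$, then $g$ misses $B_u$ for every $u\ne v$. In particular, the blocks $B_u$ are disjoint. Form two permutations by listing the blocks in some order and in the opposite order, each time followed by all remaining vertices.

For flags as in the statement with $h(u)=h(v)=i$, we have $u\ne v$ and $e\subseteq B_u$. Every vertex of $g$ lies in $B_v$ or after all the blocks. Thus $e$ precedes $g$ in the permutation that lists $B_u$ before $B_v$.
\end{proof}

We shall repeatedly discard the clean flags. To measure progress, call a pair of vertices $(x,v)$, possibly equal, \emph{heavy} if more than $\sqrt d$ edges contain both. Each $x$ has at most $r\sqrt d$ heavy partners. The \emph{load} of $x$ is the number of flags $(g,v)\in\Phi$ such that $x\in g$ and $(x,v)$ is not heavy. If all loads are at most $\ell$, where $\ell\ge r\sqrt d$, then
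\begin{equation}\label{gamma}
|\Gamma(e)|\le r(\ell+r\sqrt d)\le 2r\ell\qquad\text{for all }e\in E.
\end{equation}
Below, $C_0$ is a sufficiently large absolute constant. Distances refer to the graph in which two vertices are adjacent when they lie in a common edge.

\begin{lemma}\label{lemHalve}
Suppose that $d\ge C_0^r$, that $\ell\ge rd^{3/4}$, and that all loads of $\Phi$ are at most $\ell$. There is a function $h:V\to[\lceil32r\ell\rceil]$ such that, after the clean flags are discarded, all loads are at most $\ell/2$.
\end{lemma}

\begin{proof}
Choose the values of $h$ independently and uniformly, and fix a linear order on $V$. A flag $(g,v)$ that is not clean has a \emph{witness} $v'\in\Gamma(g)\setminus\{v\}$ with $h(v')=h(v)$.

Fix a vertex $x$. Among the flags counted in its load, let $n_v$ be the number centred at $v$, and let $Y_v$ be the number of these that have a witness earlier than $v$. Then $0\le Y_v\le n_v\le\sqrt d$ and $\sum_v n_v\le\ell$. Expose $h$ in increasing order. The variable $Y_v$ is known once $h(v)$ is exposed, and by \eqref{gamma} its expectation given the earlier values is at most $n_v/16$. Since $\eu^y\le1+2y$ on $[0,1]$,
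\[
\mathbb E\exp\Bigl(\sum_v Y_v/\sqrt d\Bigr)\le\exp\bigl(\ell/(8\sqrt d)\bigr).
\]
Hence $\sum_vY_v\ge\ell/4$ with probability at most $\exp(-\ell/(8\sqrt d))\le\exp(-d^{1/4}/4)$. Exposing $h$ in decreasing order gives the same estimate for later witnesses.

The new load of $x$ thus exceeds $\ell/2$ with probability at most $2\exp(-d^{1/4}/4)$. This event is determined by the values of $h$ within distance two of $x$, so it is mutually independent of all but at most $(rd)^4$ of the other such events. Lemma \ref{LLL} applies when $C_0$ is large.
\end{proof}

\begin{theorem}\label{thmUpper}
If $d\ge C_0^r$, then $f(r,d)\le250r^2d$. Consequently \eqref{upper} holds for all $r,d\ge2$.
\end{theorem}

\begin{proof}
Suppose that $d\ge C_0^r$. Start with all flags, so that every load is at most $rd$. For $j=0,1,\ldots$, as long as $\ell_j=2^{-j}rd\ge rd^{3/4}$, choose a function by Lemma \ref{lemHalve}, take the permutations of Lemma \ref{lemClean}, and discard the clean flags. These rounds use at most $\sum_j66r\ell_j\le132r^2d$ permutations.

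For the set $\Phi$ that remains, \eqref{gamma} gives $|\Gamma(e)|\le2r^2d^{3/4}$. In a final round, choose $28$ independent uniformly random functions $V\to[2r^2d]$. A given flag is clean under none of them with probability at most $(d^{-1/4})^{28}=d^{-7}$. This event is determined by the values within distance two of the centre, so it is mutually independent of all but at most $d(rd)^4\le d^6$ of the others. By Lemma \ref{LLL}, we can make every remaining flag clean under at least one function. Applying Lemma \ref{lemClean} to each function uses another $112r^2d$ permutations.

Colour each vertex by the list of its values under all the functions chosen. Suppose that disjoint edges $e$ and $g$ contain vertices $u$ and $v$ of the same colour. Consider the first round in which either $(e,u)$ or $(g,v)$ is clean. Both flags are still present, and $u$ and $v$ agree under every function. A permutation from that round therefore separates $e$ and $g$.

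We used $O(\ln d)$ functions, each with at most $d^2$ values, so the number $N$ of colours satisfies $\ln N=O(\ln^2d)$. Lemma \ref{lemColours} separates all remaining pairs with $O(r4^r\ln^2d)$ permutations. This is at most $r^2d$ when $C_0$ is large, proving the first assertion.

For arbitrary $r,d\ge2$, the line graph of $H$ has maximum degree at most $rd$, so Theorem \ref{thmBox} gives $\pi(H)=O(rd\ln(rd))$. If $d<C_0^r$, this is also $O(r^2d)$.
\end{proof}

\section{Lower bound}

Throughout this section, $\gamma>0$ is a sufficiently small absolute constant and $2\le d\le\eu^{\gamma r}$. The parameters $r$ and $d$ are fixed, while the number $n$ of vertices tends to infinity subject to $m=nd/r$ being an integer. ``Almost all'' and ``with high probability'' refer to this limit, and ``bounded'' means bounded independently of $n$. We ignore the rounding of quantities that tend to infinity with $n$. Put
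\[
\Delta=rd,\quad L=\ln\Delta,\quad \alpha=\frac{20L}{\Delta},\quad
k=\lceil\Delta^{1/2}\rceil,\quad \delta=\Delta^{-2/5},\quad \eta=\tfrac12\,10^{-10}.
\]
We have $r\ge(\ln2)/\gamma$ and $L/r\le\gamma+(\ln r)/r$. By decreasing $\gamma$, we may therefore assume that $\Delta$ is as large, and $L/r$ as small, as we wish. Implicit constants do not depend on $\gamma$.

We work in the configuration model. Each vertex of an $n$-set $V$ owns $d$ \emph{points}, each of $m$ labelled edges has $r$ \emph{slots}, and the points are put into the slots by a uniformly random bijection. Every edge thus has a \emph{tuple} in $V^r$. With probability bounded away from zero, the tuples give $m$ distinct $r$-sets. Conditioned on this, the result is a uniformly random $d$-regular $r$-uniform hypergraph \cite{Bollobas,CFMR}. So it suffices to prove our bound with high probability in this model.

Write $V(F)$ for the set of vertices covered by a set $F$ of edges, and call $F$ \emph{small} if $|F|\le\alpha m$. Split the edge labels in advance into two halves $A$ and $B$. The following notions also have counterparts with $A$ and $B$ interchanged.

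\begin{itemize}
\item Let $\mu$ be the distribution of the vertex in a uniformly random slot of $B$.
\item Let $R$ be the set of vertices with at least $d/4$ points in slots of $B$. Thus $\mu(v)\ge1/(2n)$ for $v\in R$. An edge of $A$ is \emph{poor} if fewer than $0.4r$ entries of its tuple lie in $R$.
\item A \emph{system} is a list of at most $kL^2$ small subsets of $A$. Its \emph{partition} is the partition of $V$ generated by $R$ and the sets $V(F)$ with $F$ in the list. The number of cells is bounded. A subset of $V^r$ is \emph{measurable} for the system if it is a union of products of cells.
\end{itemize}

\begin{lemma}\label{lemRandom}
With high probability the following statements hold, and so do their counterparts with $A$ and $B$ interchanged.
\begin{enumerate}[(i)]
\item Every small set $F$ satisfies $|V(F)|\ge0.9r|F|$.
\item If $|F|,|F'|\ge\alpha m$, then $V(F)\cap V(F')\ne\emptyset$.
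\item At most $m/\Delta$ edges of $A$ are poor.
\item If $X$ is measurable for some system and $\mu^r(X)\le1/100$, then at most $|B|/10$ edges of $B$ have their tuples in $X$.
\item If $X$ is measurable for some system and $|X|\le(n/4)^r$, then at most $2\delta m$ edges of $A$ have their tuples in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $1\le s\le\alpha m$, put $\rho=rs/n\le20L/r$ and $u=\lfloor0.9rs\rfloor$. The probability that some $s$ edges lie within some $u$ vertices is at most
\[
\binom ms\binom nu\Bigl(\frac un\Bigr)^{rs}
\le\Bigl[\frac{\eu d}{\rho}\,(\eu\rho^{0.1})^r\Bigr]^s\le\rho^s,
\]
since $\eu d\le\eu^r$ and $\rho$ is small. The sum of these bounds over $s$ is $o(1)$.

(ii) Fix disjoint sets $F,F'$ of size $\alpha m$ and expose the slots of $F$. If $F$ satisfies (i), its vertices own at least $(0.9d-1)r\alpha m\ge8Lm$ unexposed points. The slots of $F'$ avoid these with probability at most $(1-8L/r)^{r\alpha m}\le\eu^{-8L\alpha m}$. There are at most $(\eu/\alpha)^{2\alpha m}\le\eu^{2L\alpha m}$ choices of $F$ and $F'$.

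(iii) The $r$ vertices of a fixed edge of $A$ are distinct with high probability. Their other points lie in slots of $B$ asymptotically independently, each with probability $1/2$. Since $(d-1)/2\ge d/4$, in the limit these vertices belong to $R$ independently, each with probability at least $1/2$. The edge is therefore poor with probability at most $\eu^{-r/50}+o(1)\le1/(2\Delta)$. These events are asymptotically independent for two distinct edges, so Chebyshev's inequality applies.

For (iv) and (v), note that $kL^3\alpha\le\delta$. After padding lists with empty sets, there are at most $\eu^{\delta m}$ systems, and each involves at most $\delta m$ edges. We also use a standard comparison. Suppose that $N$ points belong to a bounded number of cells and are ordered uniformly at random. The sequence of their cells is distributed as $N$ independent samples from the empirical distribution, conditioned on having the correct cell counts. The correct count vector is the most likely one, so it has probability at least $N^{-b}$ for a bounded $b$. We may thus treat the samples as independent at the cost of a polynomial factor.

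(iv) Fix a system and expose all slots of $A$. This determines $\mu$ and the partition, and leaves boundedly many choices of $X$. For each, the failure probability is at most a polynomial times
\[
\Pr[\operatorname{Bin}(m/2,1/100)\ge m/20]\le\eu^{-m/20}.
\]
A union bound over the systems proves (iv).

(v) Fix a system. Expose the set of points used by $A$, and the slots of the edges in the system. This determines the partition. At least $nd/3$ points remain to be placed in $A$, so their empirical distribution gives each vertex probability at most $3/n$. An independently sampled tuple lies in $X$ with probability at most $(3/4)^r\le1/\Delta$. Since
\[
\Pr[\operatorname{Bin}(m,1/\Delta)\ge\delta m]\le\bigl(\eu/(\Delta\delta)\bigr)^{\delta m}\le\eu^{-2\delta m},
\]
another union bound applies. The edges in the system contribute at most a further $\delta m$.
\end{proof}

The next lemma bounds from below the chance that independent samples hit every set in a family. It makes no assumption on how the sets overlap. Put $\kappa=\eta/400$ and
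\[
\psi(x)=\eu^{-\kappa x}\ln\Bigl(\eu+\frac1{\kappa x}\Bigr).
\]
This function is decreasing and integrable on $(0,\infty)$. The \emph{halves} of $[r]$ are its first $\lfloor r/2\rfloor$ elements and the rest.

\begin{lemma}\label{lemHit}
Let $v_1,\ldots,v_r$ be independent random elements of $V$. Let $S_1,\ldots,S_q\subseteq V$ and $x_1,\ldots,x_q>0$, and suppose that $W=\sum_i\psi(x_i)\le\eta r/16$. Assume that, for every $i$, each half of $[r]$ contains at least $\eta r/4$ indices $s$ with
\begin{equation}\label{useful}
\Pr[v_s\in S_i]\ge\frac{x_i}{50r}.
\end{equation}
Then $\{v_1,\ldots,v_r\}$ meets every $S_i$ with probability at least $\frac12\eu^{-2W}$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of $i$ for which the samples in the first half miss $S_i$. We have $\Pr[i\in Q]\le\eu^{-\kappa x_i}$. By Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{missed}
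\sum_{i\in Q}\ln\Bigl(\eu+\frac1{\kappa x_i}\Bigr)\le2W.
\end{equation}
Fix such a set $Q$. Then $|Q|\le2W\le\eta r/8$. Let $P$ be the distribution of the samples in the second half, and let $Z$ be the event that they meet every $S_i$ with $i\in Q$.

We compare $P$ with an experiment in which $Z$ is certain. For each $i\in Q$ in turn, choose $\tau(i)$ uniformly from the indices in the second half that satisfy \eqref{useful} and have not yet been chosen. There are always at least $\eta r/8$ options. Next generate the samples of the second half in increasing order of index. If $s=\tau(i)$ and $S_i$ has not yet been hit, sample $v_s$ conditioned on lying in $S_i$, and call $i$ \emph{forced}. Otherwise use the original distribution of $v_s$.

Fix an outcome $\mathbf y\in Z$ and a set $Q'\subseteq Q$. For the experiment to produce $\mathbf y$ with forced set $Q'$, each $\tau(i)$ with $i\in Q'$ must be the first index at which $\mathbf y$ hits $S_i$. This has probability at most $(8/(\eta r))^{|Q'|}$. Given $\tau$, the probability of producing $\mathbf y$ with forced set $Q'$ is at most $P(\mathbf y)\prod_{i\in Q'}(50r/x_i)$. Summing over $\mathbf y$ and $Q'$, and using \eqref{missed}, we obtain
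\[
1\le P(Z)\sum_{Q'\subseteq Q}\prod_{i\in Q'}\frac1{\kappa x_i}
=P(Z)\prod_{i\in Q}\Bigl(1+\frac1{\kappa x_i}\Bigr)\le P(Z)\,\eu^{2W}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thmLower}
There is an absolute constant $\gamma>0$ such that, whenever $2\le d\le\eu^{\gamma r}$, almost all $d$-regular $r$-uniform hypergraphs have separation dimension at least $\gamma rd\ln(rd)$.
\end{theorem}

\begin{proof}
Let $n$ be large and fix any configuration satisfying the conclusions of Lemma \ref{lemRandom}. Take a family of at most $\gamma\Delta L$ permutations of $V$ and add their reversals. This gives a family $\F$ with $|\F|\le2\gamma\Delta L$. We shall find two disjoint edges that it does not separate.

For $\sigma\in\F$, order the edges by the positions of their last vertices, breaking ties arbitrarily. The first $\alpha m$ edges form the \emph{prefix} of $\sigma$. An edge is \emph{light} if it belongs to at most $L^2$ prefixes. At most $|\F|\alpha m/L^2\le40\gamma m$ edges are not light.

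For each $\sigma$, list in order the light edges of $A$ in its prefix. A \emph{front} is an initial segment of such a list whose size is a power of two and is at least $m/\Delta^2$. Fronts are small, and there are at most $|\F|(2\log_2\Delta+1)\le\Delta^2$ of them. Give a front $F$ the weight
\[
x(F)=\frac{\Delta|F|}{m}=\frac{r^2|F|}{n}.
\]
Discard the edges that occupy a position below $2m/\Delta^2$ in some list, without changing the lists. There are $O(\gamma m)$ such edges. Let $a\in A$ be any remaining light edge. For each list containing $a$, say in position $i$, assign to $a$ the front of that list whose size lies in $(i/2,i]$. The collection $\T(a)$ of these fronts is the \emph{test} of $a$. It has at most $L^2$ members, so there are at most $(\Delta^2+1)^{L^2}\le\eu^{3L^3}$ different tests. Moreover,
\[
\sum_a\sum_{F\in\T(a)}\psi(x(F))
\le|\F|\sum_{i\ge1}\psi\Bigl(\frac{\Delta i}{2m}\Bigr)
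\le\frac{2m|\F|}{\Delta}\int_0^\infty\psi(x)\,dx=O(\gamma Lm).
\]
Since $\gamma$ is small, there is a set $A^*\subseteq A$ of at least $0.9|A|$ edges whose tests are defined and satisfy
\begin{equation}\label{cost}
\sum_{F\in\T(a)}\psi(x(F))\le L/10.
\end{equation}
Define $B^*$ and the tests of its edges in the same way, using fronts in $B$. A tuple or an edge \emph{passes} a test if it meets $V(F)$ for every front $F$ of the test.

\begin{claim}\label{clPass}
If $a\in A^*$ and $b\in B^*$ pass each other's tests, then no member of $\F$ separates them.
\end{claim}

Suppose that $a\prec_\sigma b$. The edges ending no later than $a$ share no vertex with the edges starting no earlier than $b$. By Lemma \ref{lemRandom}(ii), one of these two collections has fewer than $\alpha m$ members. Thus $a$ is in the prefix of $\sigma$, or $b$ is in the prefix of its reversal. In the first case, every vertex of the corresponding front of $a$ precedes $b$, so $b$ does not pass $\T(a)$. The second case is symmetric. As $\F$ is closed under reversal, the claim follows.

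\medskip
We now consider only fronts in $A$. Let $\cP$ be the partition of a system. For a front $F$, let $U(F)$ be the union of the cells $Y\in\cP$ such that
\begin{equation}\label{flat}
\mu(Y\cap V(F))\ge\frac{x(F)}{50r}\,\mu(Y).
\end{equation}
Call $F$ \emph{fresh} for $\cP$ if $\mu(U(F))\ge\eta$, and \emph{stale} otherwise.

\begin{claim}\label{clFresh}
For every system, at most $|A^*|/100$ edges of $A^*$ have a stale front in their tests.
\end{claim}

If $F$ is stale, then $|U(F)\cap R|\le2\eta n$. Call a tuple \emph{trapped} if at least $r/10$ of its entries lie in $U(F)\cap R$ for some stale front $F$. The set of trapped tuples is measurable and has size at most
\[
\Delta^2\,2^r(2\eta)^{r/10}n^r=\Delta^2(n/5)^r\le(n/4)^r.
\]
Call an edge of $A$ \emph{bad} if it is poor or its tuple is trapped. By Lemma \ref{lemRandom}(iii) and (v), there are at most $3\delta m$ bad edges.

Let $F$ be stale, and put $Z=(V(F)\cap R)\setminus U(F)$. Summing over the cells that violate \eqref{flat} gives $\mu(Z)\le r|F|/(50n)$, so $|Z|\le0.04r|F|$. By Lemma \ref{lemRandom}(i), at most $0.14r|F|$ slots of $F$ contain a vertex of $Z$. On the other hand, each edge of $F$ that is not bad has at least $0.3r$ such slots. Hence at least half of the edges of $F$ are bad.

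For each $\sigma$ whose list has a stale front, let $F_\sigma$ be the largest one. At most $2|F_\sigma|$ edges are assigned a stale front from this list. Each light edge lies in at most $L^2$ of the sets $F_\sigma$, so $\sum_\sigma|F_\sigma|\le6L^2\delta m$. The number of edges to be counted is therefore at most $12L^2\delta m\le|A^*|/100$, proving the claim.

\medskip
Divide $A^*$ and $B^*$ into \emph{classes} of edges with identical tests. A class \emph{fails} a test if at most $\Delta$ of its edges pass it.

\begin{claim}\label{clClass}
For fewer than half of the pairs $(a,b)\in A^*\times B^*$, the class of $b$ fails $\T(a)$.
\end{claim}

Suppose otherwise. Choose $a_1,\ldots,a_k\in A^*$ independently and uniformly. For $0\le j\le k$, the fronts in $\T(a_1),\ldots,\T(a_j)$ form a system; let $\cP_j$ be its partition. Call an index $j\ge1$ \emph{fresh} if every front in $\T(a_j)$ is fresh for $\cP_{j-1}$. By Claim \ref{clFresh}, each index is fresh with probability at least $0.99$.

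For $b\in B^*$, let $J(b)$ be the set of fresh indices $j$ such that the class of $b$ fails $\T(a_j)$. We can fix $a_1,\ldots,a_k$ so that the average of $|J(b)|$ is at least $0.49k$. Then at least $0.32|B^*|\ge0.28|B|$ edges satisfy $|J(b)|\ge k/4$. Let $\mathcal J$ be the family of their sets $J(b)$. Since $J(b)$ depends only on the class of $b$, we have $|\mathcal J|\le\eu^{3L^3}$.

Let $X$ consist of the tuples that, for some $J\in\mathcal J$, pass none of the tests $\T(a_j)$ with $j\in J$. This set is measurable for the system defining $\cP_k$. Of the edges with $|J(b)|\ge k/4$, all but at most $k\Delta\eu^{3L^3}$ have their tuples in $X$. The number of exceptions is bounded, so Lemma \ref{lemRandom}(iv) implies that
\begin{equation}\label{large}
\mu^r(X)>1/100.
\end{equation}

Now sample a tuple from $\mu^r$. For a fresh index $j$, let $G_j$ be the event that, for every $F\in\T(a_j)$, each half of the tuple has at least $\eta r/4$ entries in $U(F)$. Here $U(F)$ is defined using $\cP_{j-1}$. By the Chernoff bound, the probability that some $G_j$ does not occur is at most $2kL^2\eu^{-\eta r/100}\le1/200$.

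Condition on the cells of $\cP_{j-1}$ containing the $r$ entries. This determines the results of all earlier tests and the events $G_i$ with $i\le j$, and the entries remain independent. If $G_j$ occurs, then \eqref{cost} and \eqref{flat} allow us to apply Lemma \ref{lemHit}, because $L/10\le\eta r/16$. The conditional probability of passing $\T(a_j)$ is then at least $\frac12\eu^{-L/5}\ge\Delta^{-1/4}$. Applying this successively to the indices of each $J\in\mathcal J$ gives
\[
\mu^r(X)\le\frac1{200}+|\mathcal J|\bigl(1-\Delta^{-1/4}\bigr)^{k/4}
\le\frac1{200}+\exp\bigl(3L^3-\Delta^{1/4}/4\bigr)<\frac1{100}.
\]
This contradicts \eqref{large} and proves the claim.

\medskip
Claim \ref{clClass} also holds with $A$ and $B$ interchanged. Hence there are $a\in A^*$ and $b\in B^*$ such that neither of their classes fails the test of the other. Choose $a'$ in the class of $a$ that passes $\T(b)$. More than $\Delta$ edges in the class of $b$ pass $\T(a)$, whereas $a'$ meets at most $\Delta$ edges. So one of them, say $b'$, is disjoint from $a'$. Since $\T(a')=\T(a)$ and $\T(b')=\T(b)$, Claim \ref{clPass} shows that $\F$ does not separate $a'$ and $b'$.
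\end{proof}

\begin{corollary}
We have $f(r,d)=\Theta(rd\ln(rd))$ for $2\le d\le\eu^{\gamma r}$, and $\sup_{d\ge2}f(r,d)/d=\Theta(r^2)$ for $r\ge2$. All implicit constants are absolute.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thmUpper} and \ref{thmLower}. For the lower bound on the supremum, take $d=\lfloor\eu^{\gamma r}\rfloor$ if this is at least $2$. Otherwise $r$ is at most an absolute constant, and the bound $f(r,d)\ge d/2$ from \cite{ABCMR} suffices.
\end{proof}

\begin{corollary}
For every sufficiently large fixed $r$, almost all $r$-regular graphs have boxicity $\Theta(r\ln r)$, with absolute implicit constants. In particular, this order is attained by $r$-regular graphs of arbitrarily large girth.
\end{corollary}

\begin{proof}
Take $d=2$ in the configuration model, and pair two slots when their points belong to the same vertex. This is the pairing model for an $r$-regular multigraph $G$ on the $m$ edge labels. For every fixed $g$, the probability that $G$ is simple and has girth at least $g$ is bounded away from zero. Conditioned on being simple, $G$ is uniformly distributed \cite{Bollobas}. When $G$ is simple, it is the line graph of our hypergraph. The proof of Theorem \ref{thmLower} gives the lower bound with high probability, and Theorem \ref{thmBox} gives the upper bound.
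\end{proof}

\begin{remark}
The lower bound in \cite{ABCMR} finds many edges that are long in every permutation. Such an argument cannot go beyond the chromatic index, which is at most $rd$, because one permutation makes every edge of a matching short. Theorem \ref{thmLower} passes this barrier by a factor of order $\ln(rd)$. Our argument has a limit of its own. Once $d\ge C_0^r$, Lemma \ref{lemColours} separates nearly all pairs of edges very cheaply, and only pairs sharing a colour are difficult. In that range we know that $\lceil d/2\rceil\le f(r,d)\le250r^2d$. The order of $\limsup_{d\to\infty}f(r,d)/d$ as a function of $r$ remains open.
\end{remark}

\end{document}
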